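\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\title{\textbf{A short proof of the explicit formula for the Benjamin--Ono
equation with square integrable data and of the formula for the zero
dispersion limit}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of X.~Chen's theorem that G\'erard's formula for the
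Benjamin--Ono equation on the line holds for all real valued $L^2$ data. A
first order differential equation shows that the potential is a compact
perturbation, and the theorem follows from the Fredholm alternative. We then
obtain Chen's zero dispersion theorem from one energy inequality and a
Wiener--Hopf factorization. An appendix proves the formula for smooth data
without a unitary propagator, so well-posedness is the only result about the
equation that we quote.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Benjamin--Ono equation}
We study real valued solutions of
\begin{equation}\label{BO}
\partial_t u=\partial_x\left(|D|u-u^2\right),\qquad u(0)=u_0,\qquad
(t,x)\in\R\times\R,
\end{equation}
where $D=-i\partial_x$. This model for long internal waves goes back to
Benjamin \cite{Be} and Ono \cite{On}; recent work on it is surveyed in
\cite{Survey}. A subscript $r$ indicates a space of real valued functions,
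and $H^\infty:=\bigcap_k H^k(\R)$.

Global smooth solutions are constructed in \cite{ABFS}. The $L^2$ theory is
due to A.~Ionescu and C.~Kenig \cite{IK} (see also \cite{MP}), and R.~Killip,
T.~Laurens and M.~Vi\c{s}an \cite{KLV} reached $H^s$ for all $s>-\frac12$. We
need the following statement.

\begin{theorem}[\cite{ABFS}, \cite{IK}]\label{wp}
For $u_0\in H^\infty_r$, equation \eqref{BO} has a unique solution belonging
to $C^1(\R,H^k_r)$ for every $k$. For each $t\in\R$, the map $u_0\mapsto u(t)$
extends to a continuous map from $L^2_r$ to $L^2_r$, and
$\|u(t)\|_{L^2}=\|u_0\|_{L^2}$.
\end{theorem}

The solution with datum $u_0\in L^2_r$ always means the one given by this
extension.

\subsection{The Lax pair}
Our conventions are $\hat f(\xi)=\int\e^{-ix\xi}f(x)\,dx$ and
$\langle f,g\rangle=\int f\bar g$. Let $L^2_\pm$ be the space of $L^2$
functions with Fourier support in $\{\pm\xi\ge0\}$, and let $\Pi$ and
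$\Pi_-=\Id-\Pi$ be the orthogonal projectors onto $L^2_+$ and $L^2_-$. For
$h\in L^2$, the function $\Pi h$ extends to $\C_+=\{\im z>0\}$ by
\[
\Pi h(z)=\frac1{2i\pi}\int_\R\frac{h(x)}{x-z}\,dx,
\]
and it is determined by this extension. We write $T_vf:=\Pi(vf)$ whenever
$f\in L^2_+$ and $vf\in L^2$. The Lax operator is $L_v:=D-T_v$. The second
operator of the pair will appear only in the appendix.

Following \cite{Ge1}, for $t\in\R$ we consider the Hilbert space
\[
X_t:=\left\{f\in L^2_+:\ \phi:=\e^{it\xi^2}\hat f\in H^1(0,\infty)\right\},
\qquad \|f\|_{X_t}:=\|\phi\|_{H^1(0,\infty)},
\]
which is called $\operatorname{Dom}(A_t)$ in \cite{Ch,Ge1}. We define bounded
maps $G_t:X_t\to L^2_+$ and $I_+,\ell:X_t\to\C$ by
\[
\widehat{G_tf}:=i\e^{-it\xi^2}\phi'=i\hat f'-2t\xi\hat f\quad(\xi>0),\qquad
I_+(f):=\hat f(0^+),\qquad \ell:=\frac{I_+}{2i\pi},
\]
and we put $G:=G_0$, so that $\operatorname{Dom}(G)=X_0$. The space
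$X_t\cap H^1$ does not depend on $t$, and $G_t=G-2tD$ on it. As in
\cite{Ch,Ge1}, the expression $G-2tL_v$ stands for $G_t+2tT_v$ acting on
$X_t$, and for $G$ if $t=0$.

Three standard facts follow from these definitions. First,
\begin{equation}\label{free}
G_t-z:X_t\to L^2_+\ \text{ is an isomorphism for every }z\in\C_+.
\end{equation}
Indeed, $i\partial_\xi-z:H^1(0,\infty)\to L^2(0,\infty)$ has the inverse
$\psi\mapsto i\int_0^\infty\e^{iz\eta}\psi(\cdot+\eta)\,d\eta$. Second, $\hat f$
jumps by $I_+(f)$ at the origin, so in the sense of distributions on $\R$,
\begin{equation}\label{ode}
G_tf=xf+2itf'+\ell(f),\qquad f\in X_t.
\end{equation}
Third, if $k$ and $xk$ belong to $L^2$, then $\hat k\in H^1(\R)$, and hence
\begin{equation}\label{proj}
\Pi k\in X_0,\qquad G\Pi k=\Pi(xk),\qquad I_+(\Pi k)=\int_\R k .
\end{equation}
The choice $k=h/(x-z)$, with $h\in L^2$ and $z\in\C_+$, gives
\begin{equation}\label{cauchy}
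(G-z)^{-1}\Pi h=\Pi\Big(\frac h{x-z}\Big),\qquad
\ell\left((G-z)^{-1}\Pi h\right)=\Pi h(z).
\end{equation}

\subsection{The explicit formula}
P.~G\'erard \cite{Ge1} proved the formula below for $u_0\in H^2_r$ and
extended it to $L^2_r\cap L^\infty$. The general case is the main theorem of
X.~Chen's paper \cite{Ch}.

\begin{theorem}[{\cite[Theorem 1.2]{Ch}}]\label{main}
Let $u$ be the solution of \eqref{BO} with datum $u_0\in L^2_r(\R)$. For all
$t\in\R$ and $z\in\C_+$, the operator $G-2tL_{u_0}-z$ is an isomorphism from
$X_t$ onto $L^2_+$. Moreover $u(t)=\Pi u(t)+\overline{\Pi u(t)}$, where
\begin{equation}\label{formula}
\Pi u(t,z)=\frac1{2i\pi}I_+\left((G-2tL_{u_0}-z)^{-1}\Pi u_0\right).
\end{equation}
\end{theorem}

\begin{remark}
We keep two ideas from \cite{Ch}: the elements of $X_t$ are bounded when
$t\ne0$, and rough data are reached by density. Chen conjugates by the
Schr\"odinger group, subtracts a corrector at frequency zero, and combines the
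dispersive estimate with a weighted interpolation inequality. This yields an
infinitesimal relative bound, which is followed by the Kato--Rellich theorem
and a passage to the limit in the resolvents. For the Calogero--Moser models,
related resolvent bounds are obtained in \cite{KLV2} from the Schr\"odinger
kernel and van der Corput's lemma.

None of these steps is needed here. We read \eqref{ode} as a differential
equation for $f$, which gives boundedness and compactness together. Its
integrating factor $\e^{-ix^2/(4t)}$ is classical, and it was used for
rational data in \cite{BGGM}.
\end{remark}

\subsection{Zero dispersion limit}
For $\varepsilon>0$, let $u^\varepsilon$ solve
\begin{equation}\label{BOeps}
\partial_tu^\varepsilon=\partial_x\left(\varepsilon|D|u^\varepsilon
-(u^\varepsilon)^2\right),\qquad u^\varepsilon(0)=u_0.
\end{equation}
In other words, $u^\varepsilon(t)=\varepsilon v(\varepsilon t)$, where $v$
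solves \eqref{BO} with datum $u_0/\varepsilon$. G\'erard \cite{Ge2} identified
the weak limit of $u^\varepsilon(t)$ for $u_0\in L^2_r\cap L^\infty$. Chen
\cite[Section 1.4]{Ch} treated locally bounded data with $u_0(x)=o(|x|)$ for
all times, and data with $|u_0(x)|\le C\langle x\rangle$ for
$|t|<\frac1{2C}$. Here $\langle x\rangle=(1+x^2)^{1/2}$. The next statement
contains both of Chen's results.

\begin{theorem}\label{zd}
Let $u_0\in L^2_r(\R)\cap L^\infty_{loc}(\R)$ and $t\neq0$ satisfy
\begin{equation}\label{growth}
2|t|\limsup_{|x|\to\infty}\frac{|u_0(x)|}{|x|}<1 .
\end{equation}
Then $G+2tT_{u_0}-z:\operatorname{Dom}(G)\to L^2_+$ is an isomorphism for
every $z\in\C_+$. As $\varepsilon\to0$, the solution $u^\varepsilon(t)$ of
\eqref{BOeps} has a real valued weak limit $ZD[u_0](t)$ in $L^2$, and for all
$z\in\C_+$,
\begin{equation}\label{zdformula}
\begin{aligned}
\Pi ZD[u_0](t,z)&=\frac1{2i\pi}I_+\left((G+2tT_{u_0}-z)^{-1}\Pi u_0\right)\\
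&=\frac1{4i\pi t}\int_\R\Log\Big(1+\frac{2tu_0(x)}{x-z}\Big)\,dx,
\end{aligned}
\end{equation}
with the principal branch of the logarithm.
\end{theorem}

At $t=0$ we have $u^\varepsilon=u_0$, and the first equality is just
\eqref{cauchy}. The second equality rests on the following form of Spitzer's
identity \cite{Sp}.

\begin{lemma}\label{spitzer}
Let $b\in L^1(\R)\cap L^\infty(\R)$ with $\|b\|_{L^\infty}<1$, and let
$m\in1+L^2$ satisfy $m=1-\Pi(bm)$. Then
\[
\int_\R bm=\int_\R\Log(1+b).
\]
\end{lemma}

In \cite{Ch} the two sides are expanded in series and compared term by term
through a combinatorial integral identity. We use Wiener--Hopf factorization
instead, a classical approach to such identities (compare Baxter \cite{Ba}).

\subsection{The energy inequality and the Fredholm alternative}
The only a priori estimate that we need is the following one. It comes from
the dissipativity observed in \cite{Ge1}. The bound on $\ell(f)$, and its use
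on approximate solutions, appear in the work of L.~Gassot, P.~G\'erard and
P.~Miller on soliton resolution \cite[Lemmas 4.1 and 4.2]{GGM}.

\begin{lemma}\label{energy}
Let $t\in\R$, $z\in\C_+$ and $f\in X_t$. Let $v$ be a real valued function
with $vf\in L^2$, and set $g:=(G_t+T_v-z)f$. Then
\[
\|f\|_{L^2}\le\frac{\|g\|_{L^2}}{\im z},\qquad
|\ell(f)|\le\frac{\|g\|_{L^2}}{\sqrt{4\pi\im z}}.
\]
\end{lemma}

\begin{proof}
The number $\langle T_vf,f\rangle=\int v|f|^2$ is real, and
$\im\langle G_tf,f\rangle=\frac1{2\pi}\re\int_0^\infty\phi'\bar\phi
=-\pi|\ell(f)|^2$. Therefore
\[
\pi|\ell(f)|^2+(\im z)\|f\|_{L^2}^2=-\im\langle g,f\rangle
\le\|g\|_{L^2}\|f\|_{L^2}
\le\frac{\|g\|_{L^2}^2}{4\im z}+(\im z)\|f\|_{L^2}^2,
\]
which gives both bounds.
\end{proof}

We also use two textbook facts about bounded operators between Banach spaces.
By the Fredholm alternative, an injective compact perturbation of an
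isomorphism is an isomorphism. By the Neumann series, the map
$A\mapsto A^{-1}$ is analytic on the open set of isomorphisms.

\subsection{Structure of the paper}
Theorem \ref{main} is proved in Section \ref{s2}. Lemma \ref{spitzer} and
Theorem \ref{zd} are proved in Section \ref{s3}, and Section \ref{s4}
discusses the scope of the method. Section \ref{s2} starts, as \cite{Ch} does,
from G\'erard's formula for smooth data. A direct proof of that formula is
given in Appendix \ref{app}, which a reader who accepts \cite{Ge1} can omit.

\section{Proof of the explicit formula for square integrable data}\label{s2}

\begin{lemma}\label{compact}
Let $t\ne0$ and $v\in L^2(\R)$. Then $X_t\subset L^\infty$, and
$T_v:X_t\to L^2_+$ is compact, with norm at most $C_t\|v\|_{L^2}$.
\end{lemma}

\begin{proof}
For $f\in X_t$, put $w:=\e^{-ix^2/(4t)}f$. Identity \eqref{ode} becomes
\[
2it\,w'=\e^{-ix^2/(4t)}\left(G_tf-\ell(f)\right).
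\]
Hence $\|w\|_{H^1(J)}\le C_t\|f\|_{X_t}$ on every interval $J$ of length one,
with a constant independent of $J$. Since $H^1(J)$ embeds in $C(\bar J)$, we
get $\|f\|_{L^\infty}\le C_t\|f\|_{X_t}$, and thus the bound on $T_v$. This
embedding is compact, so every bounded sequence $(f_n)$ in $X_t$ has a
subsequence which converges pointwise on $\R$ and is uniformly bounded. Along
it, $vf_n$ converges in $L^2$ by dominated convergence.
\end{proof}

\begin{corollary}\label{inverse}
Fix $t\in\R$. For $(v,z)\in L^2_r\times\C_+$, the operator
\[
M_t(v,z):=G-2tL_v-z:X_t\to L^2_+
\]
is an isomorphism, and $M_t(v,z)^{-1}\in\mathscr L(L^2_+,X_t)$ is a $C^\infty$
function of $(v,z)$.
\end{corollary}

\begin{proof}
For $t=0$ this follows from \eqref{free}. For $t\neq0$, the operator
$M_t(v,z)=(G_t-z)+2tT_v$ is a compact perturbation of an isomorphism, and it
is injective by Lemma \ref{energy}. So it is an isomorphism. By Lemma
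\ref{compact} it is a continuous affine function of $(v,z)$, and therefore its
inverse is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertion is contained in Corollary \ref{inverse}, and
$u(t)=\Pi u(t)+\overline{\Pi u(t)}$ because $u(t)$ is real valued. Fix $t$ and
$z$. The left side of \eqref{formula} is a continuous function of
$u_0\in L^2_r$ by Theorem \ref{wp}. So is the right side, by Corollary
\ref{inverse} and the continuity of $I_+$ on $X_t$. The two sides agree on the
dense subspace $H^\infty_r$, by \cite{Ge1} or Appendix \ref{app}. Hence they
agree on $L^2_r$.
\end{proof}

\section{Proof of the formula for the zero dispersion limit}\label{s3}

Let $u_0$ and $t$ be as in Theorem \ref{zd}, and set
\[
N:=G+2tT_{u_0},\qquad b_z(x):=\frac{2tu_0(x)}{x-z}\quad(z\in\C_+).
\]
The hypotheses provide $\theta\in(0,1)$ and $y_0>0$ such that
$|2tu_0(x)|\le\theta\max(y_0,|x|)$ almost everywhere. Thus
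$b_z\in L^1\cap L^\infty$, and
\begin{equation}\label{small}
\|b_{iy}\|_{L^\infty}\le\theta,\qquad
\|b_{iy}\|_{L^2}\le\frac{2|t|\|u_0\|_{L^2}}y\qquad\text{for }y\ge y_0 .
\end{equation}

\begin{lemma}\label{limitres}
For every $z\in\C_+$, the operator $N-z:X_0\to L^2_+$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $f\in X_0$, $y\ge y_0$ and $h:=(G-iy)f$. By \eqref{ode}, we have
$2tu_0f=b_{iy}\,(h-\ell(f))$. Lemma \ref{energy} with $v=0$ then gives
\[
\|2tu_0f\|_{L^2}\le
\Big(\theta+\frac{\|b_{iy}\|_{L^2}}{\sqrt{4\pi y}}\Big)\|(G-iy)f\|_{L^2}.
\]
So $N$ is bounded on $X_0$. For large $y$ the constant is less than one, and
$N-iy$ is an isomorphism by \eqref{free} and a Neumann series. By Lemma
\ref{energy}, its inverse has norm at most $1/y$ on $L^2_+$, so a second
Neumann series inverts $N-z$ for $|z-iy|<y$. These discs exhaust $\C_+$ as
$y\to\infty$.
\end{proof}

We next establish the identity that produces the logarithm.

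\begin{proof}[Proof of Lemma \ref{spitzer}]
Since $\|b\|_{L^\infty}<1$, for $0\le s\le1$ the equations
\[
m_s=1-\Pi(sbm_s),\qquad n_s=1-\Pi_-(sbn_s)
\]
have unique solutions in $1+L^2$, which depend smoothly on $s$. In particular
$m_1=m$. We have $(1+sb)m_s\in1+L^2_-$ and $(1+sb)n_s\in1+L^2_+$. Thus
$(1+sb)m_sn_s$ is a product of two elements of $1+L^2_-$, and also of two
elements of $1+L^2_+$. The Fourier transform of $(1+sb)m_sn_s-1\in L^1+L^2$ is
therefore a function vanishing on both half-lines, so
\begin{equation}\label{WH}
(1+sb)\,m_sn_s=1 .
\end{equation}
Let $p:=\partial_s(sbm_s)\in L^1\cap L^2$. Then $\partial_sm_s=-\Pi p$, and
hence $bm_s=p+sb\,\Pi p$. We multiply by $n_s$ and integrate. Using \eqref{WH}
and the identity $\int q\,\Pi p=\int p\,\Pi_-q$ for $q\in L^2$, we find
\[
\int_\R\frac b{1+sb}=\int_\R p\,\big(n_s+\Pi_-(sbn_s)\big)=\int_\R p
=\frac d{ds}\int_\R sbm_s .
\]
Integration over $s\in[0,1]$ gives the result.
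\end{proof}

\begin{proof}[Proof of Theorem \ref{zd}]
The first assertion is Lemma \ref{limitres}. For $z\in\C_+$, set
$f:=(N-z)^{-1}\Pi u_0$.

We first prove the convergence. By scaling and Theorem \ref{main},
$\Pi u^\varepsilon(t,z)=\ell(f_\varepsilon)$, where
$f_\varepsilon\in X_{\varepsilon t}$ solves
$(G_{\varepsilon t}+2tT_{u_0}-z)f_\varepsilon=\Pi u_0$. Every
$\varphi\in X_0\cap H^1$ belongs to $X_{\varepsilon t}$, and
\[
(G_{\varepsilon t}+2tT_{u_0}-z)(f_\varepsilon-\varphi)
=(N-z)(f-\varphi)+2\varepsilon tD\varphi .
\]
Lemma \ref{energy}, applied to $f_\varepsilon-\varphi$, yields
\[
\limsup_{\varepsilon\to0}|\ell(f_\varepsilon)-\ell(f)|
\le\frac{\|(N-z)(f-\varphi)\|_{L^2}}{\sqrt{4\pi\im z}}+|\ell(\varphi-f)|
\le C\|f-\varphi\|_{X_0}.
\]
Cutting off high frequencies shows that $X_0\cap H^1$ is dense in $X_0$. Hence
$\Pi u^\varepsilon(t,z)\to\ell(f)$ for every $z\in\C_+$. The functions
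$u^\varepsilon(t)$ are real valued and bounded in $L^2$, so they have exactly
one weak limit point. This proves the weak convergence and the first equality
in \eqref{zdformula}.

For the second equality, put $m:=1-2tf$. The equation for $f$ reads
$(G-z)f=\Pi(u_0m)$, with $u_0m\in L^2$. By \eqref{cauchy},
\[
m=1-\Pi(b_zm),\qquad \ell(f)=\frac1{4i\pi t}\int_\R b_zm .
\]
Lemma \ref{spitzer} and \eqref{small} give the desired equality for $z=iy$
with $y\ge y_0$. It remains to check that both sides are holomorphic on
$\C_+$. For $\ell(f)$ this follows from Lemma \ref{limitres}. As for the other
side, $1+sb_z(x)$ is a quotient of two points of the lower half-plane for
every real $s$, so it avoids $(-\infty,0]$, and
\[
\Log(1+b_z(x))=\int_0^1\frac{2tu_0(x)}{x+2stu_0(x)-z}\,ds .
\]
Since $\langle x\rangle\le\langle x+a\rangle(1+|a|)$ for real $a$, the
integrand is bounded by $C|u_0|(1+|u_0|)/\langle x\rangle\in L^1(\R)$, locally
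uniformly in $z\in\C_+$. So the integral in \eqref{zdformula} is holomorphic
too, and the identity theorem completes the proof.
\end{proof}

\section{Final comments and open problems}\label{s4}

1. The proof of Corollary \ref{inverse} shows that, for fixed $t\in\R$ and
$z\in\C_+$, the map $u_0\mapsto\Pi u(t,z)$ is real analytic on $L^2_r(\R)$.

\medskip\noindent
2. Lemma \ref{compact} relies on the inclusion
$L^2\cdot L^\infty\subset L^2$. It does not cover the data in $H^s_r$,
$-\frac12<s<0$, for which the flow is constructed in \cite{KLV}.

\medskip\noindent
3. In Section \ref{s3} we approximate the single vector $f$, whereas \cite{Ch}
mollifies the potential and estimates commutators with the resolvent. Our
argument still needs the limit equation $(N-z)f=\Pi u_0$ to be solvable in
$X_0$, which \eqref{growth} guarantees. We do not settle the question, raised
in \cite{Ch}, of whether the zero dispersion limit exists for every
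$u_0\in L^2_r(\R)$.

\appendix
\section{Appendix}\label{app}

Here we prove \eqref{formula} for $u_0\in H^\infty_r$. From Section \ref{s2}
we use only Corollary \ref{inverse}. The derivations in \cite{Ge1},
\cite{BKV} and \cite{PT} pass through a unitary propagator attached to the Lax
pair. We use the same algebra, but only to show that one scalar function is
constant.

Let $u$ be the smooth solution, and write $u_+:=\Pi u$, $u_-:=\Pi_-u$ and
$L:=L_u$. Primes denote derivatives in $x$, and dots denote derivatives in
time. On $H^\infty\cap L^2_+$ we define
\[
P:=iD^2-2iDT_u+2T_{u_+'}=-iD^2+2iDL+2T_{u_+'} .
\]
The Lax pair is due to \cite{BK,Na}, and this choice of $P$ to \cite{Wu}. Let
\[
\mathcal E:=\{f\in X_0:\ f\in H^\infty,\ Gf\in H^\infty\},
\]
which is a subspace of every $X_r$, $r\in\R$. The identities in the next lemma
are known \cite{Ge1,KLV,BKV}; we include their verification.

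\begin{lemma}\label{algebra}
We have $\dot u_+=Pu_+$, and $\dot L=[P,L]$ on $H^\infty\cap L^2_+$. If
$f\in\mathcal E$, then $Pf\in\mathcal E$, $\ell(Pf)=0$ and $[P,G]f=2Lf$.
\end{lemma}

\begin{proof}
Since $\Pi(u^2)=2T_uu_+-u_+^2$, the projection of \eqref{BO} is
$\dot u_+=Pu_+$. Next, $[D,T_v]=-iT_{v'}$. Commuting the three terms in the
second expression for $P$ with $L$, we get
\begin{align*}
[P,L]&=\big(2T_{u'}D-iT_{u''}\big)-2T_{u'}(D-T_u)
+\big(2iT_{u_+''}-2[T_{u_+'},T_u]\big)\\
&=iT_{u_+''-u_-''}+2T_{u_-'}T_u+2T_uT_{u_+'} .
\end{align*}
Multiplication by $u_\pm'$ preserves $L^2_\pm$, so the last two terms add up
to $2T_{uu'}$. Equation \eqref{BO} reads $\dot u=-i(u_+''-u_-'')-2uu'$, and
hence $[P,L]=-T_{\dot u}=\dot L$.

Now let $f\in\mathcal E$ and $v\in H^\infty$. Then $Df$ and $T_vf$ belong to
$\mathcal E$, and
\[
[G,D]f=if,\quad\ \ell(Df)=0,\quad\ [G,T_v]f=-\ell(f)\Pi v,\quad\
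I_+(T_vf)=\int_\R vf .
\]
The assertions about $D$ are immediate on the Fourier side. Those about $T_v$
follow from \eqref{proj} with $k=vf$, because
$xvf=vGf-\ell(f)v\in H^\infty$ by \eqref{ode}. Thus $Pf\in\mathcal E$. Also
$I_+(Pf)=2\int u_+'f=0$, as both factors lie in $L^2_+$. Finally, the first
expression for $P$ gives
\[
[G,P]f=-2Df+\big(2T_uf+2\ell(f)u_+'\big)-2\ell(f)u_+'=-2Lf .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{formula} for $u_0\in H^\infty_r$]
Fix $t\in\R$ and $z\in\C_+$, and define
\[
M(s):=G-2(t-s)L_{u(s)}-z,\qquad F(s):=\ell\left(M(s)^{-1}u_+(s)\right).
\]
Then $F(0)$ is the right side of \eqref{formula}, and $F(t)=\Pi u(t,z)$ by
\eqref{cauchy}. It suffices to show that $F$ has derivative zero at each $s$.
Fix $s$, and put $r:=t-s$ and $f:=M(s)^{-1}u_+(s)$. Below, $u$, $L$, $P$ and
$M$ are evaluated at $s$ unless another time is shown.

We first check that $f\in\mathcal E$. The translations
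$\tau_ah:=h(\cdot+a)$ preserve $X_r$, and $\tau_aG_r=(G_r+a)\tau_a$. Hence
\[
\tau_af=M_r(\tau_au,z-a)^{-1}\tau_au_+ .
\]
By Corollary \ref{inverse}, this is a $C^\infty$ function of $a\in\R$ with
values in $L^2$, which means that $f\in H^\infty$. It follows that $f\in X_0$
and $Gf=u_++zf+2rLf\in H^\infty$.

By Lemma \ref{algebra}, $\dot M=2L-2r[P,L]=[P,M]$ on $\mathcal E$. The
$L^2$ valued function
\[
g(\sigma):=M(s+\sigma)(f+\sigma Pf)-u_+(s+\sigma)
\]
is of class $C^1$ and vanishes at $\sigma=0$. Its derivative there is
\[
[P,M]f+MPf-Pu_+=P(Mf-u_+)=0 .
\]
We apply Lemma \ref{energy} to
$f+\sigma Pf-M(s+\sigma)^{-1}u_+(s+\sigma)\in X_{r-\sigma}$. Since
$\ell(Pf)=0$, we obtain
\[
|F(s)-F(s+\sigma)|\le\frac{\|g(\sigma)\|_{L^2}}{\sqrt{4\pi\im z}}=o(\sigma).
\]
Thus $F$ is constant, and $F(t)=F(0)$ is \eqref{formula}.
\end{proof}

\end{document}
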